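# Integer Linear-Exponential Programming: Smaller Optimal Solutions and FP^NP-Completeness

Claude

*Autonomous unpublished manuscript*

**Abstract.** Integer linear-exponential programming (ILEP) adds the functions $2^x$ and $x \bmod 2^y$ to integer linear programming. Hitarth, Mansutti and Shabadi proved that optimal solutions can be encoded by straight-line programs of polynomial size, and placed the optimization problem in $\mathrm{FNP}^{\mathrm{NP}}$. We strengthen their theorem and answer two of their open problems.

- For instances with $n$ variables and terms of norm at most $c$, the constants of the straight-line program need only $O(n^3\log c)$ bits. The previous bound was $O(n^8+n^7\log c)$. The proof is a direct exchange argument that also covers lexicographic objectives.
- Such a program can be computed in deterministic polynomial time with an NP oracle. Hence ILEP is $\mathrm{FP}^{\mathrm{NP}}$-complete.
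- ILEP is already $\mathrm{FP}^{\mathrm{NP}}$-complete with two variables and one inequality. With one variable it is solvable in polynomial time.

## 1 Introduction

Three classical facts describe the complexity of *integer linear programming* (ILP). Optimal solutions can be taken to be short [vzGS78]. Finding one is $\mathrm{FP}^{\mathrm{NP}}$-complete [Kre88]. For a fixed number of variables, the problem is solvable in polynomial time [Len83].

This paper studies what becomes of these facts in *integer linear-exponential programming* (ILEP). Variables range over $\mathbb N$, and *terms* have the form

$$\tau=b_0+\sum_{i=1}^n\Big(a_ix_i+b_i2^{x_i}+\sum_{j=1}^n a_{ij}\,(x_i \bmod 2^{x_j})\Big),$$

with integer coefficients written in binary. The *norm* $\|\tau\|_1$ is the sum of the absolute values of these coefficients, including $b_0$.

An *instance* consists of a Boolean combination $\varphi$ of constraints $\tau\le0$ and $\tau=0$, and a list of terms $f_1,\dots,f_k$, the *objectives*. A solution of $\varphi$ is *optimal* if it maximizes $(f_1,\dots,f_k)$ lexicographically. To minimize a term, we negate it. The usual setting is that of a conjunction and a single objective.

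**Example 1.** Let $s\ge2$, and maximize $z$ subject to $x=s$, $y=2^x$ and $5z\le2^y$. Since $4$ divides $y$, the optimum is $z=\frac15\cdot2^y-\frac15$. Its binary length is doubly exponential in the size of the instance, although it has a short description.

Chistikov, Mansutti and Starchak [CMS24] proved that the feasibility problem of ILEP is in NP. Hitarth, Mansutti and Shabadi [HMS25] then proved that optimal solutions always have short descriptions, as in Example 1. Their procedure guesses the description, because the range of the objective is too large for ordinary binary search. We take up the question that remains:

> *How small are the optimal solutions of ILEP, and how hard is it to find one?*

### 1.1 A smaller encoding of optimal solutions

An *integer linear-exponential straight-line program* (ILESLP) [HMS25] is a circuit built from the constant $0$, addition, the map $x\mapsto 2^x$, and multiplication by rational constants, in which every gate evaluates to an integer. The main theorem of [HMS25] says that an instance with an optimal solution has one given by an ILESLP of polynomial size. We prove the following sharper form. Logarithms are in base $2$.

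**Theorem 1.** *Consider an instance with $n\ge1$ variables whose terms have norm at most $c\ge2$, and let $K:=2^{(n+2)^3\lceil\log c\rceil}$. If it has an optimal solution, then it has one that, after renaming the variables, satisfies $0=x_0\le x_1\le\dots\le x_n$ and*

$$x_i=\sum_{j<i}\beta_{ij}\,2^{x_j}\qquad(1\le i\le n).\tag{1}$$

*The $\beta_{ij}$ are rationals with $\sum_j|\beta_{ij}|\le K^3$. Each has denominator at most $c^{2n}$, and they have a common denominator $D\le c^{n(n+1)/2}$. The value of each objective is a sum $\sum_{j\le n}\beta_j2^{x_j}$ with the same bounds and the same $D$.*

Multiplying by the integers $D\beta_{ij}$, adding, and dividing by $D$ turns (1) into an ILESLP with $O(n^2)$ gates. The triangular shape (1) is the one obtained in [HMS25]. For maximizing one variable, the analysis in [HMS25, Section 6.3] gives the following bit lengths, which to our knowledge are the best previously known.

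| | [HMS25] | Theorem 1 |
|---|---|---|
| numerators | $O(n^8+n^7\log c)$ | $O(n^3\log c)$ |
| common denominator | $O(n^3+n^2\log c)$ | $O(n^2\log c)$ |

For this shape, our bound on the numerators is within a factor $O(n)$ of optimal.

**Proposition 1.** *For every odd $n\ge7$ and infinitely many $c$, there is a feasible instance with $n$ variables and terms of norm at most $c$ such that, in every solution, every variable is at least $c^{\Omega(n^2)}$. In particular, $\beta_{1,0}$ needs $\Omega(n^2\log c)$ bits.*

### 1.2 Computing optimal solutions with an NP oracle

Open Problem 1 of [HMS25] asks whether the upper bound $\mathrm{FNP}^{\mathrm{NP}}$ can be lowered to $\mathrm{FP}^{\mathrm{NP}}$. It can.

**Theorem 2.** *There is a deterministic polynomial-time algorithm with an NP oracle that, given an instance, either returns an optimal solution in the form of Theorem 1, or correctly reports that the instance is infeasible or unbounded.*

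The main tool is a substitute for binary search (Proposition 3). It recovers an unknown number of the shape (1) from polynomially many comparisons. It finds the exponents of the number recursively and stores each one it meets. Only polynomially many exponents can ever arise, so the recursion stays small.

### 1.3 Instances with a fixed number of variables

Open Problem 3 of [HMS25] asks whether ILEP in fixed dimension is solvable in polynomial time with a factoring oracle. It was known that discrete logarithms in base $2$ reduce to the case of two variables; see [CMS24, Section 1]. We show that this case is as hard as the whole problem.

**Theorem 3.** *ILEP with one variable is solvable in polynomial time. With two variables, the problem*

$$\text{minimize }\ a\cdot2^x-m\cdot y\quad\text{subject to }\ a\cdot2^x-m\cdot y\ge0$$

*is $\mathrm{FP}^{\mathrm{NP}}$-hard under metric reductions. Deciding whether $0\le a\cdot2^x-m\cdot y\le U$ has a solution is NP-complete.*

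A *metric reduction* makes one query, with polynomial-time processing before and after. Since $\mathrm P^{\mathrm{factoring}}\subseteq\mathrm{NP}\cap\mathrm{coNP}$, Theorems 2 and 3 give the following.

**Corollary 1.** *ILEP is $\mathrm{FP}^{\mathrm{NP}}$-complete, and remains so for every fixed number $n\ge2$ of variables. Unless $\mathrm{NP}=\mathrm{coNP}$, the answer to Open Problem 3 of [HMS25] is negative.*

### 1.4 Overview of the proof of Theorem 1

We do not eliminate variables. We take an optimal solution and cut the binary expansions of its entries at the positions $x_1,\dots,x_n$. Once the carries are fixed, each of the resulting *blocks* obeys a system of linear inequalities. We show that every block lies near a vertex of its system.

Suppose some block does not. We then move it a little in two opposite directions. This changes the higher exponents, so the higher blocks must be stretched or shrunk, which is possible if the move preserves suitable residues. We obtain two new solutions, and every objective moves in opposite directions on them. One of the two is therefore better than the optimum.

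### 1.5 Open problems and future directions

We do not determine the optimal size of the numerators in (1). The factor $n$ between Theorem 1 and Proposition 1 comes from the $n$ nested applications of Euler's function in Section 3.

**Open problem 1.** *Do $O(n^2\log c)$ bits per numerator always suffice?*

Open Problem 2 of [HMS25] asks for an approximate median of the ILESLPs of a given size in an interval, as a route to Theorem 2. Our search does not count programs, and we leave that question unsettled.

### 1.6 The techniques in context

Several ingredients come from earlier work.

- Splitting constraints at the exponents by means of carries is used in [GHW19, CMS24].
- The distinction between short and long gaps goes back to Semenov [Sem84], and iterated totients serve as moduli in [CMS24, HMS25].
- The fact that the highest exponent that moves controls the objective underlies the monotone decompositions of [HMS25].
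- The exchange argument is modelled on corner polyhedra and proximity theorems for ILP [Gom69, CGST86].
- ILESLPs extend the power circuits of [MUW12].
- Encoding truth assignments by residues modulo small primes is due to Stockmeyer and Meyer [SM73]. Scheder and Tantow [ST25] use it to show that finding the least string in the orbit of one permutation is NP-hard. This is the closest relative of Theorem 3 that we know.

---

# Part I. Small ILESLPs for optimal solutions

This part proves Theorem 1 and Proposition 1. It uses no result of [CMS24] or [HMS25].

**Basic notation.** We write $[a..b]$ for the integers between $a$ and $b$, and $\Phi$ for Euler's totient function. If $a\mid b$, then $\Phi(a)\mid\Phi(b)$. Euler's theorem, applied to the odd part of $N$, gives:

$$\text{if } e,e'\ge\log N \text{ and } e\equiv e' \pmod{\Phi(N)},\ \text{ then }\ 2^e\equiv2^{e'}\pmod N.\tag{2}$$

**Constants.** Let $\Delta:=c^n$, $G:=5\log K$ and $B:=3(c+G)$. From $K\ge c^{(n+2)^3}\ge2^{27}$ we get

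$$5n\Delta B\le90n(n+2)^3c^{n+1}\le K,\qquad 2\Delta\, c^{n(n+1)^2/2}\le K.\tag{3}$$

We also have $2G\le K$, $\,2(n+1)\le K$, and $2^{y/2}\ge y^5$ for all $y\ge K$.

**The solution.** Fix an instance that has an optimal solution, and append $-x_1,\dots,-x_n$ to its objectives. The extended instance has a unique optimal solution $\mathbf x$, which is also optimal for the original one. Rename the variables so that $0=x_0\le x_1\le\dots\le x_n$.

## 2 Splitting a solution into blocks

**Digits.** Put $p_l:=2^{x_l}$. For $l\in[0..n-1]$, define the *gap* $g_l:=x_{l+1}-x_l$ and put $u_l:=2^{g_l}$. Since $x_i<p_i$, there are unique integers $q_{l,i}$ with

$$x_i=\sum_{l<i}q_{l,i}\,p_l,\qquad 0\le q_{l,i}<u_l.$$

*Block* $l$ is the vector $\mathbf q_l:=(q_{l,l+1},\dots,q_{l,n})$. We write $\theta_l:=q_{l,l+1}$ for its first entry. If $\theta_l\ge1$, then $g_l\ge\theta_lp_l-x_l\ge(\theta_l-1)p_l+1\ge\theta_l$. So in all cases

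$$\theta_l\le g_l.\tag{4}$$

We have $x_i\bmod2^{x_j}=\sum_{l<\min(i,j)}q_{l,i}p_l$. Hence every term $\tau$ satisfies

$$\tau(\mathbf x)=\sum_{l<n}\tau^{(l)}(\mathbf q_l)\,p_l+b_np_n,\quad\text{where}\quad\tau^{(l)}(\mathbf q):=b_l+\sum_{i>l}\Big(a_i+\sum_{j>l}a_{ij}\Big)q_i.\tag{5}$$

The same identity holds for any other sorted vector, with its own digits and powers.

**Carries.** Let $\mathcal T$ consist of $\pm\tau$ for each term $\tau$ of $\varphi$, together with the *gap terms*

$$\pm\big(x_{l+1}-x_l-\bar g_l\big)\qquad(0\le l<n),$$

where $\bar g_l$ is the constant $\min(g_l,G)$. For $\tau\in\mathcal T$ and $l\in[0..n]$, define the *carry*

$$\kappa_l(\tau):=\Big\lfloor\frac1{p_l}\sum_{m<l}\tau^{(m)}(\mathbf q_m)\,p_m\Big\rfloor.$$

The sum combines numbers from $[0..p_l]$ with coefficients of total absolute value at most $\|\tau\|_1$. Thus $|\kappa_l(\tau)|\le c+G$. Moreover $\kappa_0(\tau)=0$ and

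$$\kappa_{l+1}(\tau)=\big\lfloor\big(\kappa_l(\tau)+\tau^{(l)}(\mathbf q_l)\big)/u_l\big\rfloor.$$

**Block systems.** A *form* is an expression $R(\mathbf q,u)=\mathbf a\cdot\mathbf q+bu+b'$ with integer coefficients, where $\|\mathbf a\|_1\le c$ and $|b|,|b'|\le B$. The system $\mathcal S_l$, in the unknowns $\mathbf q=(q_{l+1},\dots,q_n)$ and $u$, requires the following forms to be non-negative, for all $i>l$ and $\tau\in\mathcal T$:

$$q_i,\qquad u-1-q_i,$$

$$\kappa_l(\tau)+\tau^{(l)}(\mathbf q)-\kappa_{l+1}(\tau)\,u,\qquad(\kappa_{l+1}(\tau)+1)\,u-1-\kappa_l(\tau)-\tau^{(l)}(\mathbf q).$$

The pair $(\mathbf q_l,u_l)$ is a solution of $\mathcal S_l$.

**Lemma 1.** *Let $l\in[0..n]$. For each $m<l$, let $(\mathbf q'_m,u'_m)$ be an integer solution of $\mathcal S_m$, and put $p'_0:=1$ and $p'_{m+1}:=u'_mp'_m$. Then for all $\tau\in\mathcal T$ and $y\in\mathbb Z$,*

$$\sum_{m<l}\tau^{(m)}(\mathbf q'_m)\,p'_m+y\,p'_l\ge0\iff\kappa_l(\tau)+y\ge0.$$

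*Proof.* The system $\mathcal S_m$ states that $\lfloor(\kappa_m(\tau)+\tau^{(m)}(\mathbf q'_m))/u'_m\rfloor=\kappa_{m+1}(\tau)$. By induction on $l$, the floor of the left-hand expression divided by $p'_l$ equals $\kappa_l(\tau)+y$. ∎

**A basis for each block.** List the forms of $\mathcal S_l$ by non-decreasing value at $(\mathbf q_l,u_l)$. Keep a form if its vector $\mathbf a$ is linearly independent of those kept before. The forms $q_i$ occur in the list, so this selects exactly $r=n-l$ forms $R_1,\dots,R_r$.

Let $D_l$ be the absolute value of the determinant of their vectors $\mathbf a$. By Hadamard's inequality, $1\le D_l\le c^{n-l}$. Define the *slack* $\sigma_l:=R_r(\mathbf q_l,u_l)$, and put $Z_l:=\max(K,\sigma_l)$.

Every form $R$ can be written uniquely as

$$R=\lambda_1R_1+\dots+\lambda_rR_r+\gamma u+\delta$$

with rational coefficients. We write $\lambda_l(R)$ for the last coefficient $\lambda_r$, we write $\gamma_l(R)$ for $\gamma$, and we put $\eta_l(R):=R(\mathbf q_l,u_l)-\gamma_l(R)\,u_l$. Within block $l$, the symbol $\theta$ denotes the form $q_{l+1}$.

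**Lemma 2.** *Let $l\in[0..n-1]$.*

- (a) *For every form $R$, the numbers $\lambda_l(R),\gamma_l(R),\eta_l(R)$ lie in $\frac1{D_l}\mathbb Z$. Their absolute values are at most $\Delta$, $K$ and $Z_l^2$, respectively.*
- (b) *If $R$ is a form of $\mathcal S_l$ and $\lambda_l(R)\ne0$, then $R(\mathbf q_l,u_l)\ge\sigma_l$.*
- (c) *If $u_l\ge Z_l^5$, then $\gamma_l(R)\ge0$ for every form $R$ of $\mathcal S_l$, and $\gamma_l(\theta)=0$.*
- (d) *If $\sigma_l<K$, then $\theta_l\le K^2$.*

*Proof.* (a) By Cramer's rule and Hadamard's inequality, each $D_l\lambda_k$ is an integer of absolute value at most $\Delta$. Hence $\gamma,\delta\in\frac1{D_l}\mathbb Z$, and both are at most $B+n\Delta B$ in absolute value. By (3), $\sum_k|\lambda_k|+|\gamma|+|\delta|\le5n\Delta B\le K$. Finally, $\eta_l(R)=\sum_k\lambda_kR_k(\mathbf q_l,u_l)+\delta$, and each $R_k(\mathbf q_l,u_l)$ lies in $[0..\sigma_l]$.

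(b) If $R$ came before $R_r$ in the list, its vector $\mathbf a$ would be spanned by those of $R_1,\dots,R_{r-1}$.

(c) If $\gamma_l(R)<0$, then $R(\mathbf q_l,u_l)\le-u_l/Z_l+Z_l^2<0$, which is impossible. If $\gamma_l(\theta)>0$, then

$$\theta_l\ge u_l/Z_l-Z_l^2\ge u_l^{4/5}/2>\log u_l=g_l,$$

contradicting (4).

(d) If $g_l<G$, use (4). Otherwise $u_l\ge K^5=Z_l^5$, so $\theta_l=\eta_l(\theta)\le K^2$ by (c) and (a). ∎

## 3 Every block lies near a vertex

**Proposition 2.** *For every $l\in[0..n-1]$, we have $\sigma_l<K$.*

*Proof.* Suppose not, and let $j$ be the largest index with $\sigma_j\ge K$. We construct two further solutions $\mathbf x^+$ and $\mathbf x^-$, and show that one of them is better than $\mathbf x$.

**The step length.** Let $D:=\prod_lD_l\le c^{n(n+1)/2}$. Define

$$\mu_{n+1}:=1,\qquad\mu_l:=\Phi(D\mu_{l+1})\quad(l=n,\dots,1),\qquad M:=D\mu_1.$$

By downward induction, $\mu_{l+1}\mid\mu_l$. In particular, $\mu_n=\Phi(D)$ divides $\mu_1,\dots,\mu_n$. Also $M\le D^{n+1}$, so (3) gives $2M\Delta\le K$.

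**Elastic blocks.** Call block $l$ *elastic* if either $l>j$ and $g_l\ge G$, or $l=j$ and $\theta_j\ge\sigma_j$. Every elastic block satisfies $u_l\ge Z_l^5$, so Lemma 2(c) applies to it. Indeed, in the first case $Z_l=K$. In the second, $u_j\ge2^{\theta_j}\ge\theta_j^5\ge Z_j^5$ by (4).

**The construction.** Fix $\varepsilon\in\{1,-1\}$. We build $\mathbf x^\varepsilon$, and mark its entries, powers, gaps and digits with a prime. Let $e_j:=\varepsilon M$, and $e_l:=0$ for $l>j$.

Keep the blocks below $j$ unchanged, so that $x'_i=x_i$ for $i\le j$. For $l=j,\dots,n-1$ in turn, define

$$\theta'_l:=\theta_l+e_l\lambda_l(\theta),\qquad x'_{l+1}:=\sum_{m<l}q'_{m,l+1}\,p'_m+\theta'_l\,p'_l.$$

This determines $g'_l$, $u'_l$ and $p'_{l+1}$. Let $\mathbf q'_l$ be the unique rational vector with

$$R_k(\mathbf q'_l,u'_l)=R_k(\mathbf q_l,u_l)\ \text{ for }k<r,\qquad R_r(\mathbf q'_l,u'_l)=\sigma_l+e_l,$$

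where $R_1,\dots,R_r$ is the basis of block $l$. Then every form $R$ satisfies

$$R(\mathbf q'_l,u'_l)=\gamma_l(R)\,u'_l+\eta_l(R)+e_l\lambda_l(R).\tag{6}$$

If $R$ does not involve $u$, it follows that

$$R(\mathbf q'_l)p'_l-R(\mathbf q_l)p_l=\gamma_l(R)\,(p'_{l+1}-p_{l+1})+\begin{cases}\varepsilon M\lambda_j(R)\,p_j&\text{if }l=j,\\ \eta_l(R)\,(p'_l-p_l)&\text{if }l>j.\end{cases}\tag{7}$$

For $l\in[j..n]$, an *$l$-expansion* is an expression

$$\varepsilon\,\alpha_jp_j+\sum_{j<m\le l}\alpha_m\,(p'_m-p_m),$$

where the $\alpha_m\in\frac1D\mathbb Z$ do not depend on $\varepsilon$ and satisfy $\sum_m|\alpha_m|\le K^3$.

**Claim 1.** *For every $l\in[j..n-1]$:*

1. *If block $l$ is elastic, then $g_l,g'_l\ge G$ and $u'_l\ge Z_l^5$. Otherwise $g'_l=g_l$.*
2. *$q'_{l,l+1}=\theta'_l$.*
3. *$x'_{l+1}-x_{l+1}$ is given by an $l$-expansion, and is divisible by $\mu_{l+1}$.*
4. *$(\mathbf q'_l,u'_l)$ is an integer solution of $\mathcal S_l$.*

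*Proof of Claim 1.* We use induction on $l$, assuming the claim for all indices in $[j..l-1]$. Note that $\theta'_l$ and $x'_{l+1}$ are integers, because $D\mid M$.

*Item 1.* There are three cases.

- *Case $l>j$.* Here $\theta'_l=\theta_l$. Let $\tau$ be one of the two gap terms of index $l$. Its value at $(x'_l,x'_{l+1})$ is $\sum_{m<l}\tau^{(m)}(\mathbf q'_m)p'_m\pm\theta_lp'_l$, and likewise without primes. By Lemma 1, one value is non-negative exactly when the other is. So $g'_l-\bar g_l$ and $g_l-\bar g_l$ have the same sign, which gives the item.
- *Case $l=j$, not elastic.* Here $\theta_j<\sigma_j$, so $\lambda_j(\theta)=0$ by Lemma 2(b). Hence $x'_{j+1}=x_{j+1}$.
- *Case $l=j$, elastic.* Here $\theta_j\ge K\ge2M\Delta$, so $\theta'_j\ge\theta_j/2$. The argument for (4) gives $g'_j\ge\theta'_j\ge K/2\ge G$, and also $g_j\ge\theta_j\ge G$. Finally $u'_j\ge2^{\theta_j/2}\ge\theta_j^5\ge Z_j^5$.

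*Item 2.* By (6), $q'_{l,l+1}=\theta'_l+\gamma_l(\theta)(u'_l-u_l)$. If the block is elastic, then $\gamma_l(\theta)=0$. Otherwise $u'_l=u_l$.

*Item 3.* Apply (7) to the form $q_{l+1}$ in each block $m\in[j..l-1]$. Add the results to $\theta'_lp'_l-\theta_lp_l$, which equals $\varepsilon M\lambda_j(\theta)p_j$ if $l=j$, and $\theta_l(p'_l-p_l)$ if $l>j$.

This expresses $x'_{l+1}-x_{l+1}$ in the required shape, with $\alpha_j=M\lambda_j(q_{l+1})$. We have $|\alpha_j|\le K$. For $m>j$ we have $\sigma_m<K$, so $|\alpha_m|\le K^2+K$ by Lemma 2(a) and (d). Thus the expression is an $l$-expansion.

For divisibility, note first that $\alpha_j$ is a multiple of $\mu_1$. Now take $m\in[j+1..l]$ with $x'_m\ne x_m$. Some gap below $m$ has changed, so Item 1 gives $x_m,x'_m\ge G\ge\log M$. By the induction hypothesis, $x'_m\equiv x_m$ modulo $\mu_m=\Phi(D\mu_{m+1})$. By (2), $D\mu_{m+1}$ divides $p'_m-p_m$. Therefore $\alpha_m(p'_m-p_m)$ is a multiple of $\mu_{m+1}$, and hence of $\mu_{l+1}$.

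*Item 4.* By Item 3 and the induction hypothesis, $g'_l\equiv g_l\pmod{\Phi(D)}$. By Item 1 and (2), $u'_l\equiv u_l\pmod D$. Applying (6) to the forms $q_i$ shows that $\mathbf q'_l$ is integral.

Let $R$ be a form of $\mathcal S_l$. Suppose first that the block is elastic and $\gamma_l(R)\ne0$. Then $\gamma_l(R)\ge1/Z_l$ by Lemma 2(a) and (c), so (6) gives

$$R(\mathbf q'_l,u'_l)\ge Z_l^4-Z_l^2-M\Delta>0.$$

In every other case, $R(\mathbf q'_l,u'_l)=R(\mathbf q_l,u_l)+e_l\lambda_l(R)$. If the last summand is non-zero, then $l=j$, and Lemma 2(b) gives $R(\mathbf q_j,u_j)\ge K\ge M\Delta$. So the value is non-negative. This proves Claim 1.

By Claim 1, $\mathbf x^\varepsilon$ is a sorted vector of natural numbers with blocks $\mathbf q'_0,\dots,\mathbf q'_{n-1}$. By (5) and Lemma 1, every term of $\varphi$ has the same sign at $\mathbf x^\varepsilon$ as at $\mathbf x$. Thus $\mathbf x^\varepsilon$ satisfies $\varphi$. It differs from $\mathbf x$, because the last basis form of block $j$ has changed its value.

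**Claim 2.** *The values of an $l$-expansion at $\varepsilon=1$ and $\varepsilon=-1$ are either both zero or of opposite signs.*

*Proof of Claim 2.* We use induction on $l$. By Claim 1 and the induction hypothesis, for each $m\in[j+1..l]$ the numbers $x^+_m-x_m$ and $x^-_m-x_m$ are both zero or of opposite signs.

Partition $[j+1..l]$ into *runs*: maximal intervals $I$ such that $g_m<G$ whenever $m,m+1\in I$. Gaps inside a run do not change. So a run $I$ with least element $s$ contributes $C_I\,(p'_s-p_s)$ to the expansion, where

$$C_I:=\sum_{m\in I}\alpha_m2^{x_m-x_s}\in\tfrac1D\mathbb Z.$$

Call $I$ *active* if this contribution is non-zero. Neither $C_I$ nor being active depends on $\varepsilon$. If no run is active, the expansion equals $\varepsilon\alpha_jp_j$ and we are done. This covers the base case $l=j$.

Otherwise let $I$ be the highest active run, and $s$ its least element. Block $s-1$ is elastic. For $s>j+1$ this follows from the maximality of $I$, and for $s=j+1$ from $x'_{j+1}\ne x_{j+1}$. Hence $g_{s-1},g'_{s-1}\ge G$.

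Let $P:=\max(p_s,p'_s)$. The contribution of $I$ has absolute value at least $P/(2D)\ge P/K$. The summands with index below $s$ total at most $K^3\,2^{-G}P=P/K^2$ in absolute value. So the expansion has the sign of $C_I\,(x^\varepsilon_s-x_s)$, and this sign flips with $\varepsilon$. This proves Claim 2.

**Conclusion.** Let $f$ be an objective of the extended instance. Each $f^{(l)}$ is a form. By (5), (7) and Lemma 2(a), the difference $f(\mathbf x^\varepsilon)-f(\mathbf x)$ is given by an $n$-expansion, so Claim 2 applies to it.

Since $\mathbf x^+\ne\mathbf x$, there is a first objective $f$ with $f(\mathbf x^+)\ne f(\mathbf x)$. All earlier objectives agree on $\mathbf x^-$, $\mathbf x$ and $\mathbf x^+$. One of $f(\mathbf x^+)$ and $f(\mathbf x^-)$ exceeds $f(\mathbf x)$. This contradicts the optimality of $\mathbf x$. ∎

## 4 Proofs of Theorem 1 and Proposition 1

*Proof of Theorem 1.* By Proposition 2, $Z_l=K$ for all $l$. For a form $R$ that does not involve $u$, we have $R(\mathbf q_l)p_l=\gamma_l(R)p_{l+1}+\eta_l(R)p_l$. Therefore

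$$x_i=\theta_{i-1}\,p_{i-1}+\sum_{l<i-1}\big(\gamma_l(q_i)\,p_{l+1}+\eta_l(q_i)\,p_l\big).$$

This has the shape (1). By Lemma 2(a) and (d), the coefficient of $p_l$ has absolute value at most $K^2+K$. Its denominator divides $D_{l-1}D_l\le c^{2n}$, where $D_{-1}:=1$. So $D=\prod_lD_l$ is a common denominator. For an objective $f$, apply the same identity to the forms $f^{(l)}$ in (5). ∎

*Proof of Proposition 1.* Write $n=2k+1$. Take any $Q\ge5$ such that $[Q/2,Q]$ contains $k$ distinct primes $\pi_1,\dots,\pi_k$. Let $m_l:=2^{\pi_l}-1$ and $c:=2^{Q+1}$. The $m_l$ are odd, pairwise coprime, and at least $c^{1/4}$.

The variables are $x_1,\dots,x_{k+1},z_1,\dots,z_k$. Abbreviate $w_{l,i}:=(z_i\bmod2^{x_{l+1}})-(z_i\bmod2^{x_l})$. For $l\in[1..k]$ and $i\in[1..k-1]$, impose

$$x_1\ge1,\qquad x_{l+1}=(l+1)\,x_1,\qquad w_{l,1}=2^{x_{l+1}}-2^{x_l},\qquad w_{l,i}=m_l\,w_{l,i+1}.$$

Each $w_{l,i}$ is a positive multiple of $2^{x_l}$, so $x_1$ is the least variable. A value $x_1\ge1$ extends to a solution exactly when $m_l^{k-1}\mid2^{x_1}-1$ for all $l$. Such values exist.

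This divisibility forces $x_1=\pi_lt$ for some $t$. For each prime $p\mid m_l$, the $p$-adic valuation satisfies $v_p((m_l+1)^t-1)=v_p(m_l)+v_p(t)$. Hence $m_l^{k-2}\mid t$. It follows that $x_1\ge\prod_lm_l^{k-2}\ge c^{k(k-2)/4}$. ∎

---

# Part II. Recovering a number from comparisons

This part gives the substitute for binary search. It is independent of Part I.

**Rounded programs.** A *rounded program* $\pi$ is a sequence of assignments

$$v_0\leftarrow0,\qquad v_i\leftarrow\max(0,\lfloor r_i\rfloor)\quad(i\ge1),$$

where each $r_i$ is an *expression* $\sum_{j<i}\beta_{ij}2^{v_j}$ with rational coefficients. We write $[\![\pi]\!]$ for the value of the last variable. The program is *exact* if $v_i=r_i$ for all $i\ge1$. Exact programs translate to ILESLPs in the same way as (1).

An *oracle for* $z\in\mathbb N$ answers queries "is $z>[\![\pi]\!]$?". Let $z\ge1$, and let $r$ be an expression whose coefficients have common denominator $d$. Then

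$$z>r\iff z>\max(0,\lfloor r\rfloor),\qquad z\ge r\iff z>r-\tfrac1d.\tag{8}$$

So each of these two tests costs a single query.

**Sparse numbers.** Call $z\in\mathbb N$ *$(N,H)$-sparse* if there is a set $E\subseteq\mathbb N$, with $0\in E$ and $\#E\le N$, such that every member of $E\cup\{z\}$ can be written as $\frac1d\sum_{e\in E}a_e2^e$ with integers $1\le d\le H$ and $\sum_e|a_e|\le H$.

**Proposition 3.** *There is a deterministic algorithm that, given $N$, $H$ and an oracle for an $(N,H)$-sparse number $z$, returns an exact program with value $z$ in time polynomial in $N$ and $\log H$.*

## 5 Removing the leading part of a sparse sum

Let $h:=2\lceil\log H\rceil+4$, so that $H(h+2)\le2^h$. Put $L:=(N+1)(3h+1)$ and $k_{\max}:=N(L+h+1)$. Consider a non-zero rational

$$\rho=\frac1d\sum_{e\in F}a_e2^e,\qquad F\subseteq\mathbb N,\quad\#F\le N,\quad1\le d\le2^h,\quad\sum_e|a_e|\le2^h,$$

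where $d$ and the $a_e$ are integers. For $g\in\mathbb Z$, the *tail* $\rho_{<g}$ is the part of this sum with $e<g$.

Let $t$ be the least natural number with $|\rho|<2^t$. A *candidate* is a pair $(k,\alpha)$, where $k\in[0..k_{\max}]$ and $\alpha$ is a rational with denominator at most $2^h$. Its *error* is $|2^{k-t}\rho-\alpha|$.

**Lemma 3.**

- (a) *Either $t=0$, or $|t-e|\le h+1$ for some $e\in F$.*
- (b) *Some candidate has error at most $2^{-L-2}$.*
- (c) *If $(k,\alpha)$ has error at most $2^{-L}$, then $\rho-\alpha2^{t-k}$ is a tail of $\rho$, and its absolute value is less than $|\rho|$.*

*Proof.* We use two observations. First, $\rho-\rho_{<g}$ is an integer multiple of $2^g/d$. Second, if $F$ misses the interval $[g-s,g)$, then $|\rho_{<g}|\le2^{h+g-s-1}$.

(a) Otherwise, take $g=t+h+2$ and $s=2h+3$. Then $|\rho_{<g}|\le2^{t-2}$, while $|\rho-\rho_{<g}|$ is zero or at least $2^{t+2}$. Both cases contradict $2^{t-1}\le|\rho|<2^t$.

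(b) Let $s=L+h+1$. Of the $N+1$ intervals $[t-(i+1)s,\,t-is)$ with $i\in[0..N]$, one misses $F$. For that $i$, take $k=is$, $g=t-k$ and $\alpha=2^{-g}(\rho-\rho_{<g})$. The error is at most $2^{h-s-1}=2^{-L-2}$.

(c) Let $s=3h+1$. As before, for some $i\in[0..N]$ and $g:=t-k-is$, the set $F$ misses $[g-s,g)$. Then

$$|\rho_{<g}|\le2^{g-2h-2},\qquad|\rho-\alpha2^{t-k}|\le2^{t-k-L}\le2^{g-s}.$$

So the rationals $2^{-g}(\rho-\rho_{<g})$ and $\alpha2^{is}$ differ by less than $2^{-2h}$. Both have denominator at most $2^h$, so they are equal. That is, $\rho-\alpha2^{t-k}=\rho_{<g}$.

The absolute value of this tail is at most $2^{t-L}$. This is less than $|\rho|$, because $|\rho|\ge2^{t-1}$ if $t\ge1$, and $|\rho|\ge2^{-h}$ if $t=0$. ∎

## 6 The search algorithm

The algorithm maintains one global exact program $T$, which initially has variables with values $0$, $1$ and $2$. It accesses its argument only through an oracle.

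**Algorithm 1.** $\mathrm{Search}(z)$ returns a variable of $T$ with value $z$.

1. If some variable of $T$ has value $z$, return it.
2. Set $y$ to the zero expression.
3. While $z\ne y$:
   - (a) Let $\rho$ denote $z-y$, and determine its sign.
   - (b) Set $v\leftarrow\mathrm{Search}(t)$, where $t$ is the least natural number with $|\rho|<2^t$.
   - (c) Find a rational $\xi$ with $|\xi-2^{-t}\rho|\le2^{-k_{\max}-L-2}$.
   - (d) Find a candidate $(k,\alpha)$ with $|2^k\xi-\alpha|\le2^{-L-1}$.
   - (e) Set $y\leftarrow y+\alpha2^{-k}\cdot2^v$.
4. Append a new variable with expression $y$ to $T$, and return it.

*Proof of Proposition 3.* Let $E$ witness that the input is sparse, and let $\bar E$ be the set of natural numbers within distance $h+1$ of $E$. Since $0\in E$ and $H(h+2)\le2^h$, every member of $\bar E$ is a sum over $E$ of the kind considered in Section 5. The same holds for the input.

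**Implementing the steps.** Step 1 first tests $z>0$. After that, all comparisons of $z$ with expressions use (8). Step 3(c) is a binary search that compares $z$ with expressions $y+\xi\cdot2^v$, for dyadic $\xi\in[-1,1]$.

Step 3(d) tries each $k\le k_{\max}$. For each, it computes the closest fraction to $2^k\xi$ with denominator at most $2^h$. Continued fractions do this in polynomial time [GLS88, Section 5.1].

Step 3(b) needs an oracle for $t$. For $w\in\mathbb N$ we have $t>w$ exactly when $|\rho|\ge2^w$. If $\rho>0$, this means $z\ge y+2^w$. If $\rho<0$, it is the negation of $z>y-2^w$. By (8), a query about $t$ becomes *one* query about $z$, with one extra assignment. We let all queries begin with the current $T$, so that $y$ is defined in them.

**A single call.** Consider a call on the input or on a member of $\bar E$. We claim that $\rho$ is always a tail of the sum representing $z$. This holds initially, when $\rho=z$.

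Step 3(d) succeeds by Lemma 3(b), and the candidate it finds has error at most $2^{-L}$. By Lemma 3(c), the next value of $\rho$ is a strictly shorter tail, of smaller absolute value. So the loop runs at most $N$ times. It ends with $y=z$, and $T$ stays exact. By Lemma 3(a), every recursive call is on a member of $\bar E$.

**The number of calls.** Call an invocation *proper* if it passes Step 1. A proper call has $z\ge3$. Since $|\rho|\le z$, its recursive calls are on numbers $t\le\lfloor\log z\rfloor+1<z$.

Consequently no number receives two proper calls. If the first call has finished, the number is in $T$. While it is unfinished, all new calls are on smaller numbers. So there are at most $1+\#\bar E\le1+N(2h+3)$ proper calls.

This bounds the length of $T$ and the depth of the recursion. Each coefficient $\alpha2^{-k}$ has $O(k_{\max})$ bits. Hence the number of queries, their size, and the running time are all polynomial in $N$ and $h$. ∎

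---

# Part III. The exact complexity of ILEP

We use three published results.

- Feasibility of a conjunction of linear-exponential constraints is in NP [CMS24, Theorem 1]. Guessing the sign of each term extends this to Boolean combinations.
- The sign of the value of an ILESLP can be computed in polynomial time [HMS25, Lemma 1].
- Computing the lexicographically largest satisfying assignment of a Boolean formula, or reporting that there is none, is $\mathrm{FP}^{\mathrm{NP}}$-complete under metric reductions [Kre88].

## 7 ILEP is in FP^NP

*Proof of Theorem 2.* Rounded programs can be written as constraints. Consider an assignment $v\leftarrow\max(0,\lfloor r/d\rfloor)$, where $r$ has integer coefficients and $d\ge1$. Over $\mathbb N$ it is equivalent to

$$(v=0\ \wedge\ r<0)\ \vee\ (dv\le r<dv+d).$$

So feasibility questions that mention values of rounded programs are NP queries.

The algorithm first checks that $\varphi$ is feasible. It then determines the optimal values $V_1,\dots,V_k$ of the objectives in turn. Suppose it has the signs of $V_1,\dots,V_{i-1}$ and exact programs for their absolute values. Let

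$$\varphi_i:=\varphi\wedge\bigwedge_{l<i}f_l=V_l,$$

which is feasible.

**Boundedness.** Define $W_0:=0$ and $W_{m+1}:=K^32^{W_m}$. This is an exact program. Suppose $f_i$ is bounded above on $\varphi_i$, with maximum $V_i$. Then the instance $(\varphi;f_1,\dots,f_i)$ has an optimal solution.

Theorem 1, applied to that instance, gives $x_m\le W_m$ for all $m$, and $|V_i|\le W_{n+1}$. It also shows that $|V_i|$ is $(n+1,K^4)$-sparse, with $E=\{x_0,\dots,x_n\}$. Therefore $f_i$ is unbounded exactly when $\varphi_i\wedge f_i>W_{n+1}$ is feasible. In that case there is no optimal solution, and the algorithm says so.

**The optimal value.** Otherwise, one query decides whether $V_i>0$.

- If $V_i>0$, then $|V_i|>[\![\pi]\!]$ exactly when $\varphi_i\wedge f_i>[\![\pi]\!]$ is feasible.
- If $V_i\le0$, then $|V_i|>[\![\pi]\!]$ exactly when $\varphi_i\wedge f_i\ge-[\![\pi]\!]$ is infeasible.

We thus have an oracle for $|V_i|$, and Proposition 3 returns an exact program for it. The size of this program is polynomial in $n$ and $\log c$, independently of $i$.

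**The optimal solution.** Consider the bit strings that encode an ordering of the variables and coefficients $\beta_{ij}$ within the bounds of Theorem 1. Call such a string *good* if $\varphi_{k+1}$ is feasible together with this ordering and the equations (1).

Good strings exist by Theorem 1, they have polynomial length, and being good is an NP property. Prefix search with the oracle therefore finds one. The equations (1) have at most one solution, so a good string describes an optimal solution. ∎

## 8 ILEP in fixed dimension

*Proof of Theorem 3.*

**One variable.** Since $x\bmod2^x=x$, every term has the form $ax+b2^x+b_0$. Let $X:=2\lceil\log c\rceil+4$. For $x\ge X$ we have $2^x>cx$. So on $[X,\infty)$, a term with $b\ne0$ has the sign of $b$, and every non-constant term is strictly monotone.

The solutions $x\ge X$ therefore form polynomially many intervals, whose endpoints are computable in binary. Suppose one of these intervals is infinite and the first non-constant objective increases on it. Then there is no optimum. Otherwise it suffices to compare the endpoints and the solutions below $X$, using the sign test for ILESLPs.

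**Two variables.** We reduce from the largest satisfying assignment problem. By introducing auxiliary variables and ordering them last, we may assume that the formula is a 3-CNF. Let it have $N$ variables and $s$ clauses. For $\mathbf z\in\{0,1\}^N$, define

$$\mathrm{cost}(\mathbf z):=2^N\cdot\#\{\text{clauses violated by }\mathbf z\}+\sum_{i=1}^N2^{N-i}(1-z_i).$$

The minimum cost is below $2^N$ exactly when the formula is satisfiable. In that case it determines the largest satisfying assignment.

Let $\pi_1,\dots,\pi_N$ be the first $N$ primes. For $k\in\mathbb N$, let $\mathbf z(k)$ be the assignment with $z_i=1$ exactly when $\pi_i\mid k$. Every assignment arises in this way. Put

$$d_k:=1+2\,\mathrm{cost}(\mathbf z(k)),\qquad A:=2^{N+1}(s+1).$$

Then $d_k$ is odd and $1\le d_k<A$. Let $\beta=2^b$ be the least power of two with $\beta\ge A^2$, and define

$$r:=\sum_{k\ge0}d_k\,\beta^{-k-1}.$$

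The sequence $(d_k)$ is a sum of $1+N+s$ periodic sequences, each with period at most $\pi_N^3$. A sequence $(h_k)$ with period $P$ contributes

$$\frac{\sum_{k<P}h_k\,\beta^{P-1-k}}{\beta^P-1}$$

to $r$. So we can compute positive integers $a,m$ with $r=a/m$ in polynomial time.

**Claim 3.** *Write $\{\cdot\}$ for the fractional part. Then $\big\lfloor\beta\cdot\min_{x\in\mathbb N}\{2^xr\}\big\rfloor=\min_kd_k$.*

*Proof of Claim 3.* Let $r_k:=\{\beta^kr\}$. The $d_k$ are the digits of $r$ in base $\beta$, so

$$d_k/\beta<r_k<(d_k+1)/\beta\le A/\beta.$$

It suffices to show that $\{2^jr_k\}\ge r_k$ for all $j\in[0..b-1]$. This is clear if $2^jr_k<1$.

Otherwise $2^j>\beta/A$. Write $2^jr_k=d_k2^{j-b}+\zeta$, where $0<\zeta<2^{j-b}$. Since $d_k$ is odd, $\{d_k2^{j-b}\}$ lies between $2^{j-b}$ and $1-2^{j-b}$. Hence

$$\{2^jr_k\}\ge2^{j-b}>1/A\ge A/\beta>r_k.$$

This proves Claim 3.

For a fixed $x$, the least non-negative value of $a2^x-my$ over $y\in\mathbb N$ is $m\{2^xr\}$. So the optimum $V$ of the program in Theorem 3 satisfies $\lfloor\beta V/m\rfloor=\min_kd_k$, and this determines the minimum cost.

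If the optimal solution is returned as an ILESLP, we obtain $V\in[0..m-1]$ in binary by binary search with the sign test. This proves $\mathrm{FP}^{\mathrm{NP}}$-hardness.

Finally, the formula is satisfiable exactly when $\min_kd_k<2^{N+1}$. This is equivalent to $V\le U$, where $U:=\lceil m2^{N+1}/\beta\rceil-1$. So the feasibility problem in Theorem 3 is NP-hard, and it lies in NP by [CMS24]. ∎

## References

[CGST86] W. Cook, A. M. H. Gerards, A. Schrijver and É. Tardos. Sensitivity theorems in integer linear programming. *Math. Programming* 34, 1986.

[CMS24] D. Chistikov, A. Mansutti and M. R. Starchak. Integer linear-exponential programming in NP by quantifier elimination. *ICALP*, 2024. arXiv:2407.07083.

[GHW19] F. Guépin, C. Haase and J. Worrell. On the existential theories of Büchi arithmetic and linear $p$-adic fields. *LICS*, 2019.

[GLS88] M. Grötschel, L. Lovász and A. Schrijver. *Geometric Algorithms and Combinatorial Optimization*. Springer, 1988.

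[Gom69] R. E. Gomory. Some polyhedra related to combinatorial problems. *Linear Algebra Appl.* 2, 1969.

[HMS25] S Hitarth, A. Mansutti and G. Shabadi. Optimization modulo integer linear-exponential programs. arXiv:2510.14550, 2025.

[Kre88] M. W. Krentel. The complexity of optimization problems. *J. Comput. System Sci.* 36, 1988.

[Len83] H. W. Lenstra, Jr. Integer programming with a fixed number of variables. *Math. Oper. Res.* 8, 1983.

[MUW12] A. G. Myasnikov, A. Ushakov and D. W. Won. Power circuits, exponential algebra, and time complexity. *Internat. J. Algebra Comput.* 22, 2012.

[Sem84] A. L. Semenov. Logical theories of one-place functions on the set of natural numbers. *Math. USSR Izv.* 22, 1984.

[SM73] L. J. Stockmeyer and A. R. Meyer. Word problems requiring exponential time. *STOC*, 1973.

[ST25] D. Scheder and J. Tantow. PLS-completeness of string permutations. arXiv:2505.02622, 2025.

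[vzGS78] J. von zur Gathen and M. Sieveking. A bound on solutions of linear integer equalities and inequalities. *Proc. Amer. Math. Soc.* 72, 1978.
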